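\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Gauge Mediation with Heavy Moduli\\[2mm]
and Discrete R-Symmetry in Type IIB}

\vspace{0.6cm}
\textbf{Abstract}
\end{center}

We determine when the moduli of type IIB flux compactifications can be
decoupled from gauge mediated supersymmetry breaking without tuning the
superpotential. An unbroken R-symmetry is needed. When fluxes fix the other
moduli, its trace on the K\"ahler moduli must vanish, and for abelian
symmetries this condition is also sufficient in the effective theory. We give
a seven moduli supergravity model of this kind, with integer fluxes, prefactors
of unit modulus and gauge groups no larger than $SU(9)$. Its moduli are heavier
than the cutoff of the supersymmetry breaking sector, its Polonyi scale is
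generated by the K\"ahler moduli, and the only cancellation imposed is that of
the cosmological constant.

\section{Introduction}

Gauge mediated supersymmetry breaking (GMSB) \cite{GR} needs a light gravitino,
and hence a very small vacuum value of the superpotential. Heavy moduli need
large second derivatives of the same superpotential. De Alwis and Lalak
\cite{dAL} examined this tension in type IIB string theory. Their test case was
Kitano's model \cite{Kitano},\footnote{Masses are in units of
$M_P=2.4\times10^{18}$ GeV when no unit is shown. The MSSM fields are
spectators and are omitted.}
\begin{equation}
K=X\bar X-\frac{(X\bar X)^2}{\Lambda^2}+f\bar f+\tilde f\bar{\tilde f},
\qquad W=c+\mu^2X+\lambda Xf\tilde f ,\label{kitano}
\end{equation}
where $f,\tilde f$ are the messengers. At zero cosmological constant (CC) one
has $X=\sqrt3\Lambda^2/6$ and $F=\sqrt3m_{3/2}$, and the soft masses are of
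order $(\alpha/4\pi)F/X$. A keV gravitino then goes with $\Lambda\sim10^{-5}$,
and a GeV gravitino with $\Lambda\sim10^{-2}$. The criterion of \cite{dAL},
which we adopt, is that every modulus be heavier than $\Lambda$. The lightest
modulus must therefore exceed $m_{3/2}$ by 16 to 19 orders of magnitude.

It was found in \cite{dAL} that the one modulus KKLT model \cite{KKLT} and the
large volume scenario \cite{LVS} fail this test. A two term racetrack with a
tuned flux superpotential passes it. With equal prefactors, however,
$m_T\sim\Lambda\sim10^{-5}$ required ranks $N\gtrsim10^4$, and the D7 brane
condensates could not supply the small scale $\mu^2$.

The tuning in question is that of Kallosh and Linde \cite{KL}, which has been
extended to several moduli in \cite{BKL,KrL}. Fan, Reece and Wang \cite{FRW}
stressed that it comes on top of the tuning of the CC, and argued that without
it the moduli stay near $m_{3/2}$ (see also \cite{AKK,AJKL}). It is well known
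that an R-symmetry can enforce $W=0$. This has been used for the complex
structure moduli and the dilaton \cite{DGKT,DeW,DSun}, in heterotic models
\cite{Kappl,HLNR}, and isolated Minkowski vacua are now known in non-geometric
backgrounds that have no K\"ahler moduli \cite{LG}. Closest to our work is the
R-invariant dilaton fixing of Izawa and Yanagida \cite{IY}, whose relevance to
GMSB was pointed out by Dine and Shirman \cite{DSh}. That mechanism uses charged
matter and additional singlets, of order $N^2$ in number \cite{DSh}.

Here we ask when the IIB moduli can be decoupled with no additional chiral
fields. Our results are the following.
\begin{itemize}
\item KKLT models obey a sharp bound on the lightest modulus mass that is
independent of the number of moduli and of the intersection numbers
(section 2).
\item For a general superpotential, decoupling is confined to a fraction
$O(m_{3/2}^2/m_T^2)$ of parameter space, unless the vacuum preserves an
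R-symmetry. In that case it holds on an open set (section 3).
\item The R-symmetry must be traceless on the K\"ahler moduli, and for abelian
groups this suffices (section 4). The condition cannot be met with one K\"ahler
modulus. It is met when the symmetry permutes the four-cycles freely.
\item With equal prefactors, $m_T\simeq10^{-5}$ is reached at $N=18$ in place of
$10^4$ (section 5).
\item The same symmetry keeps $X$ light however it enters the large
condensates. One small D7 condensate then generates both $c$ and $\mu^2$, and
the full potential has a GMSB minimum (section 6).
\end{itemize}
As in \cite{dAL}, we work in four dimensional supergravity with flux and gaugino
condensate superpotentials. We do not construct a compact brane configuration.

\section{KKLT models with many moduli}

Let the dilaton and the complex structure moduli be integrated out, and take
\begin{equation}
K=-2\ln{\cal V}(T+\bar T),\qquad
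W=W_0+\sum_\alpha w_\alpha,\qquad w_\alpha=C_\alpha e^{-q_\alpha\cdot T},
\end{equation}
with any number of K\"ahler moduli $T^i$. The volume is homogeneous of degree
$3/2$, so $(T+\bar T)^iK_i=-3$ and $K^{ij}K_iK_j=3$. We call the model of KKLT
type if there is a real vector $r$ with
\begin{equation}
q_\alpha\cdot r=1\quad\text{for all }\alpha .\label{plane}
\end{equation}
This always holds when the $q_\alpha$ are linearly independent. It says that the
exponentials respect a continuous R-symmetry broken only by $W_0$, so one
expects a light R-axion multiplet \cite{BPR}. We now bound its mass.

At a supersymmetric vacuum $W_i=-K_iW$, and the fermion mass matrix is
\[
{\cal M}_{ij}=e^{K/2}\left(W_{ij}+K_{ij}W-K_iK_jW\right).
\]
From \eqref{plane} we have $r^iW_{ij}=-W_j=K_jW$. With $\kappa=r^iK_i$ this gives
\begin{equation}
r^i{\cal M}_{ij}=e^{K/2}W\left[K_{ij}r^i+(1-\kappa)K_j\right].\label{Mr}
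\end{equation}
If $W=0$ there is a massless multiplet. Otherwise, taking norms with the
K\"ahler metric, the smallest mass satisfies
\begin{equation}
\frac{m_{\min}^2}{m_{3/2}^2}\le1+\frac{(1-\kappa)(3-\kappa)}{|r|^2},
\qquad |r|^2\ge\frac{\kappa^2}{3},\label{rayleigh}
\end{equation}
where the second inequality is Cauchy--Schwarz. Let
$s_\alpha=q_\alpha\cdot{\rm Re}\,T$ be the instanton actions. Contracting
$W_i=-K_iW$ with $r$ and with $T+\bar T$ gives $\sum w_\alpha=\kappa W$ and
$\sum s_\alpha w_\alpha=-3W/2$. The mean action is therefore
\[
\bar s\equiv\frac{\sum s_\alpha w_\alpha}{\sum w_\alpha}=-\frac{3}{2\kappa}.
\]
When $\bar s>0$ we have $\kappa<0$, and the first expression in \eqref{rayleigh}
is at most $(2-3/\kappa)^2$. Hence
\begin{equation}
m_{\min}\le2(1+\bar s)\,m_{3/2}.\label{kkltbound}
\end{equation}
For one modulus this is an equality. It makes precise the logarithmic estimates
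of \cite{FRW,AJKL}. For any $\kappa$, the triangle inequality applied to
\eqref{Mr}, with $|K_{ij}r^i-\kappa K_j|^2=|r|^2+\kappa^2\le4|r|^2$, gives
$m_{\min}\le(2+\sqrt3/|r|)\,m_{3/2}$.

If the $w_\alpha$ have a common phase, then $\bar s>0$, and concavity of the
logarithm gives $\bar s\le\ln(\sum|C_\alpha|/\sum|w_\alpha|)$. Equivalently,
$\bar s-\ln\bar s\le\ln(2\sum|C_\alpha|/3|W|)$. For $|W|\ge10^{-24}$ and
$\sum|C_\alpha|\le10^3$ we get $m_{\min}<140\,m_{3/2}$. Adding moduli therefore
does not rescue these models, and we turn to racetracks, which violate
\eqref{plane}.

\section{Racetrack models and tuning}

Let $\Phi$ denote the moduli, not including $X$. Let a finite group $G$,
possibly trivial, act on them holomorphically, with $K$ invariant and
\begin{equation}
W(g\Phi)=\zeta(g)W(\Phi)\label{cov}
\end{equation}
for a character $\zeta$. Axions are taken modulo a common period of the
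exponentials. We call $\Phi$ an \emph{R-point} if it is fixed by some $g$ with
$\zeta(g)\neq1$. By \eqref{cov}, $W$ vanishes at every R-point.

Consider a finite family $W_A=\sum_aA_aw_a(\Phi)$ of holomorphic
superpotentials obeying \eqref{cov}. The coefficients $A$ represent prefactors
and flux parameters, and we let them vary continuously in a closed ball. We
assume that $G$ accounts for all common zeros: at any point that is not an
R-point, some $w_a$ is non-zero. When there is no R-symmetry, the constant $W_0$
guarantees this.

Fix a compact region of moduli space where $K$ is regular, and a mass $M>0$. A
point of this region is \emph{$\epsilon$-decoupled} if
\begin{equation}
m_{3/2}\le\epsilon M,\qquad e^{K/2}|DW|\le2\epsilon M,\qquad m_{\min}\ge M,
\label{dec}
\end{equation}
where $m_{\min}$ is the least singular value of $e^{K/2}D_iD_jW$. The second
condition leaves room for any F-terms compatible with zero CC. There are two
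cases.

\begin{itemize}
\item[(a)] \emph{If no $W_A$ has a non-degenerate critical point at an R-point
of the region, then the set of $A$ admitting an $\epsilon$-decoupled point has
volume $O(\epsilon^2)$ as $\epsilon\to0$.}
\item[(b)] \emph{If $W$ has a non-degenerate critical point at an R-point, then
every sufficiently close superpotential obeying \eqref{cov} has a nearby vacuum
with $W=dW=0$ exactly, and with all moduli massive.}
\end{itemize}

To prove (a), let $E_\epsilon$ be the set of pairs $(\Phi,A)$ satisfying
\eqref{dec}. These sets are compact and decrease to $E_0$. At a point
$(\Phi_0,A_0)$ of $E_0$ we have $W=dW=0$ and an invertible Hessian. By
hypothesis $\Phi_0$ is not an R-point, so $w_a(\Phi_0)\ne0$ for some $a$.

Near this point the map $(\Phi,A)\mapsto(dW_A,A)$ is biholomorphic. There is
thus a critical point $\Phi(A)$, holomorphic in $A$, and
$|\Phi-\Phi(A)|\le{\rm const}\,|dW_A(\Phi)|$. On $E_\epsilon$ both $W$ and $dW$
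are $O(\epsilon)$, so the critical value $\nu(A)=W_A(\Phi(A))$ is $O(\epsilon)$
too. But
\[
\partial\nu/\partial A_a=w_a(\Phi(A))\ne0 ,
\]
so $\nu$ can be used as one of the complex coordinates on parameter space.
Confining it to a disc of radius $O(\epsilon)$ leaves a volume $O(\epsilon^2)$.
Finitely many such neighborhoods cover $E_0$, and by compactness they cover
$E_\epsilon$ for small $\epsilon$. This proves (a).

To prove (b), take a small neighborhood of the critical point that is invariant
under the relevant $g$. A uniformly close holomorphic function has exactly one
critical point there, and it is non-degenerate. By \eqref{cov}, $g$ maps
critical points to critical points, so it fixes this one. Hence $W$ vanishes on
it. The K\"ahler potential does not enter this argument, so corrections to $K$
that keep the metric regular cannot spoil it.

Case (a) includes the models of \cite{KL,dAL}. It shows that their tuning, for
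which $\epsilon^2$ is $10^{-32}$ to $10^{-38}$, keeps the same scaling with any
number of moduli and condensates. It remains to find when case (b) can occur.

\section{R-symmetric models in IIB}

Suppose that fluxes make the dilaton and the complex structure moduli massive
while preserving a finite group $H$ on which $\zeta$ is non-trivial. On the
$h=h^{1,1}_+$ K\"ahler moduli it acts as
\[
T\mapsto L_gT+i\theta_g ,
\]
where the real matrix $L_g$ is its action on four-cycles and $\theta_g$ is a
possible axion shift. Let $T_*$ be a fixed point of $H$.

If $T_*$ is a critical point with Hessian $B$, then \eqref{cov} gives
\begin{equation}
L_g^{\,t}BL_g=\zeta(g)B .\label{B}
\end{equation}
If $B$ is invertible, then $L_g=\zeta(g)B^{-1}(L_g^{\,t})^{-1}B$, and so
${\rm Tr}L_g=\zeta(g)\,{\rm Tr}L_g^{-1}$. A real matrix of finite order has the
same trace as its inverse. \emph{All K\"ahler moduli can therefore be massive
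only if}
\begin{equation}
{\rm Tr}\,L_g=0\quad\text{for every $g\in H$ with }\zeta(g)\ne1 .\label{trace}
\end{equation}
The determinant of \eqref{B} also shows that the order of $\zeta$ divides $h$.
In particular $h=1$ is excluded, and so is any R-symmetry that leaves all
four-cycle classes invariant. For an involution, \eqref{trace} is the familiar
equality between the numbers of neutral and R-charged fields \cite{DSun,Kappl}.
Here the R-charged fields are differences of four-cycle volumes.

Conversely, \emph{if $H$ is abelian and \eqref{trace} holds, there is a finite
sum of exponentials, with effective divisor classes as charges, that obeys
\eqref{cov} and has a non-degenerate critical point at $T_*$.} To see this, note
that ${\rm Tr}L_g=\zeta(g){\rm Tr}L_g^{-1}$ now holds on all of $H$. By
orthogonality of characters, the eigenspaces with characters $\chi$ and
$\zeta\chi^{-1}$ have equal dimension. Pair their bases when they are distinct,
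and use the unit matrix when they coincide. This defines an invertible symmetric
$B$ satisfying \eqref{B}.

Next choose $h$ independent effective charges $q_a$, put
$e_a=e^{-q_a\cdot(T-T_*)}$, and let
\[
Q=\tfrac12\,e_1\sum_{a,b}\tilde B_{ab}(1-e_a)(1-e_b),\qquad
W(T)=\frac1{|H|}\sum_{g\in H}\zeta(g)^{-1}Q(gT),
\]
with $\tilde B$ defined by $B=\sum\tilde B_{ab}\,q_a\otimes q_b$. Then $W$ obeys
\eqref{cov}, and at $T_*$ it has $W=dW=0$ and Hessian $B$. Its charges are
effective because $H$ preserves effective classes. By (b), the vacuum persists
for an open set of symmetric prefactors.

There is a more economical solution when $H$ is generated by an element of
order $n$ that permutes a basis of four-cycles in orbits of length $n$, with
$\zeta$ a primitive $n$th root of unity. Defining $T_{k+1}$ to be the image of
$T_k$ removes the axion shifts. A racetrack $P(T)$ on one cycle, together with
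its images, then contributes
\begin{equation}
W_{\rm np}=\sum_{k=1}^n\zeta^{-k}P(T_k)\label{orbit}
\end{equation}
for each orbit. The phases are dictated by the symmetry. If $P'(\tau)=0$ and
$P''(\tau)\ne0$, then $T_k=\tau$ is a non-degenerate critical point, and
$W_{\rm np}=0$ there because the roots of unity sum to zero. The value
$P(\tau)$, which in \cite{KL,dAL} must be cancelled by fluxes, can be anything.

The smallest example has two K\"ahler moduli and one complex structure modulus,
\begin{equation}
W=A(U)+SB(U)+P(T_1)-P(T_2),\label{z2}
\end{equation}
where the flux functions $A(U),B(U)$ are odd. The symmetry is $U\to-U$,
$T_1\leftrightarrow T_2$. If $B'(0)\ne0$, all four fields are massive at $U=0$,
$S=-A'(0)/B'(0)$, $T_1=T_2=\tau$. The dilaton is neutral here, so the mechanism
is compatible with weak string coupling.

\section{A seven moduli racetrack model}

For an example with explicit fluxes, take the untwisted sector of the
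$T^6/\mathbb{Z}_2\times\mathbb{Z}_2$ orientifold,
\[
K=-\ln(S+\bar S)-\sum_{k=1}^3\ln(U_k+\bar U_k)-\sum_{k=1}^3\ln(T_k+\bar T_k).
\]
With $u_0=iS$ and $u_k=iU_k$, the flux superpotential is a polynomial with
integer coefficients, of degree at most one in each variable \cite{KST,DDFGK}.
We choose
\begin{equation}
W_{\rm flux}=u_0(u_2u_3-u_1u_3+u_2-u_3)+u_2u_3-u_1u_2-u_1+u_2 .\label{flux}
\end{equation}
An integer multiple, if required by flux quantization, only rescales the masses
in this sector. Let $\omega=e^{2\pi i/3}$ and
$z_a=(u_a-\omega)/(u_a-\bar\omega)$. Then
$W_{\rm flux}=3\hat W/\prod_a(1-z_a)$, where
\begin{equation}
\hat W=\sum_{k=1}^3\left(\omega^kz_0z_k+\omega^{-k}z_{k+1}z_{k+2}\right)
\end{equation}
and the labels $1,2,3$ are cyclic. A K\"ahler transformation replaces
$W_{\rm flux}$ by $\hat W$, and the $S,U$ part of $K$ by
$-\sum_a\ln(1-|z_a|^2)$. In this frame the model is
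\begin{equation}
W_R=\hat W+\sum_{k=1}^3\omega^{-k}P(T_k).\label{WR}
\end{equation}
It has the R-symmetry
\begin{equation}
g:\quad z_0\to\omega^2z_0,\quad z_k\to z_{k+1},\quad T_k\to T_{k+1},
\qquad W_R\to\omega W_R .
\end{equation}
This is the cyclic permutation of the three tori combined with the duality
$u_0\to-1/(u_0+1)$. Symmetries of this type in the flux sector were studied in
\cite{DGKT,DeW}. The present one also satisfies \eqref{trace}.

In the unitary basis $y_p=3^{-1/2}\sum_k\omega^{pk}z_k$ we have
\[
\hat W=\sqrt3\,z_0y_1+y_1^2-y_0y_2 .
\]
So $z=0$, $T_k=\tau$ is a Minkowski vacuum, and with the tree level $K$ its
masses are
\begin{equation}
m_{S,U}=(2\tau)^{-3/2}\times(1,1,1,3),\qquad
m_T=\sqrt{2\tau}\,|P''(\tau)|\quad\text{(three times)}.\label{masses}
\end{equation}
By (b), the vacuum survives small symmetric corrections, such as higher
instantons or a dependence of the prefactors on $z$.

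We now choose $P$. As in \cite{dAL}, we allow no large threshold corrections and
take prefactors of unit modulus. With two condensates of ranks $N$ and $N-1$,
the leading action $s=2\pi\tau/N$ is then $(N-1)\ln\frac{N}{N-1}<1$. This is the
origin of the estimate $N\gtrsim10^4$. A third condensate changes the outcome.
Take
\begin{equation}
P(T)=-e^{-2\pi T/N}+e^{-2\pi T/(N-1)}+e^{-2\pi T/(N-2)} .\label{P}
\end{equation}
For real $\tau$ the condition $P'(\tau)=0$ reads
\begin{equation}
p_1+p_2=1,\qquad p_j=(1+x_j)e^{-x_js},\qquad x_j=\frac{j}{N-j}.\label{p}
\end{equation}
The sum $p_1+p_2$ decreases from above $2$ to $0$ as $s$ goes from $0$ to
$\infty$, so there is a unique positive root. At that root
\begin{equation}
P''(\tau)=\left(\frac{2\pi}N\right)^2e^{-s}\,(x_1p_1+x_2p_2)>0 .\label{P2}
\end{equation}
We have $p_j\ge e^{-js/(N-2)}$ and, for $s\ge1$, $p_j\le e^{-j(s-1)/N}$. The
positive root of $y+y^2=1$ is $1/\gamma$, with $\gamma=(1+\sqrt5)/2$. It follows
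that
\begin{equation}
(N-2)\ln\gamma\le s\le1+N\ln\gamma .
\end{equation}
Thus $\tau\simeq N^2\ln\gamma/2\pi$ and $m_T\sim N^{-2}\gamma^{-N}$. The rank
needed grows like $\ln(1/m_T)$, in place of the $m_T^{-2/3}$ of \cite{dAL}. The
scaling $\tau\propto N^2$ is well known for unequal prefactors \cite{DSh,dAL}.
Here the third condensate plays the part of the threshold correction.

Equations \eqref{masses}, \eqref{p} and \eqref{P2} give the following values.
The last column is used in the next section.
\begin{center}
\begin{tabular}{ccccc}
\hline
$N$ & $s$ & $\tau$ & $m_T$ & $(2\tau)^{-3/2}e^{-2\pi\tau}$\\
\hline
9 & 4.480 & 6.42 & $3.6\times10^{-3}$ & $6.7\times10^{-20}$\\
10 & 4.973 & 7.91 & $1.8\times10^{-3}$ & $4.0\times10^{-24}$\\
11 & 5.463 & 9.56 & $8.7\times10^{-4}$ & $9.5\times10^{-29}$\\
18 & 8.865 & 25.4 & $1.0\times10^{-5}$ & \\
\hline
\end{tabular}
\end{center}
The identification $m_T=\Lambda=10^{-5}$ made in \cite{dAL} is achieved at
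$N=18$.

\section{Retrofitted models}

We now break supersymmetry, generating the small scale by a condensate as in
\cite{DFS,DK}. Let $X$ be invariant under the R-symmetry, and let $f\tilde f$
carry the charge of $W$. Leaving the messengers aside for the moment, consider
\begin{equation}
K=K_1-Y\,\frac{(X\bar X)^2}{\Lambda^2},\qquad
W=W_R(\Phi,X)+\eta\,w(\Phi,X).\label{full}
\end{equation}
Here $K_1$ is any smooth K\"ahler potential for $(\Phi,X)$, $Y$ is any smooth
positive function, and $w$ is holomorphic. None of them depends on the small
parameters $\Lambda$ and $\eta$. We assume that $W_R$ obeys \eqref{cov}, and
that at $X=0$ it has a non-degenerate critical point in $\Phi$ at an R-point.
The term $\eta w$ breaks the R-symmetry.

An open string modulus generally appears in the prefactor of every condensate
\cite{Baumann}, so one might expect the large condensates to give it a large
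F-term. They do not. By (b), for each small $X$ there is a critical point
$\Phi_0(X)$, and
\begin{equation}
W_R(\Phi_0(X),X)=0\quad\text{identically in }X .
\end{equation}
In terms of $\varphi=\Phi-\Phi_0(X)$ we therefore have
$W_R=\frac12M_{ab}(X)\varphi^a\varphi^b+O(\varphi^3)$, with $M$ invertible.

Let $k$ and $\hat w$ be the restrictions of $K_1$ and $w$ to the curve
$\varphi=0$. Rescale $X$ and $\Lambda$ so that $k_{X\bar X}=Y=1$ at the origin,
and define
\begin{equation}
v=e^k\left(\frac{|\hat w'+k_X\hat w|^2}{k_{X\bar X}}-3|\hat w|^2\right),\qquad
F_0=e^{k/2}(\hat w'+k_X\hat w)\Big|_{X=0}.
\end{equation}
\emph{If $F_0\ne0$, then for all sufficiently small $\Lambda$ and $\eta$ the
supergravity potential of \eqref{full} has a strict local minimum in all fields,
with $\varphi=O(\eta)$ and}
\begin{equation}
X_0=-\Lambda^2\left[\frac{v_{\bar X}(0)}{4|F_0|^2}+O(\Lambda^2,\eta)\right],
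\qquad V=\eta^2\left[v(0)+O(\Lambda^2,\eta)\right].\label{X0}
\end{equation}

To show this, put $\varphi=\eta\xi$, $\delta=\Lambda^2$ and $X=\delta x$. The
quartic term contributes $-4Y\delta|x|^2+O(\delta^2)$ to $K_{X\bar X}$. It
contributes only $O(\delta^2)$ to $K$, to its first derivatives and to the other
components of the metric. Since $W_R=O(\varphi^2)$, both $W$ and its first
derivatives are $\eta$ times smooth functions. Hence $V/\eta^2$ is smooth in
$(\xi,x,\eta,\delta)$, including at $\eta=0$ and $\delta=0$. At $\delta=0$ it
does not depend on $x$. At $\eta=0$ it equals
\[
e^K\left(K^{I\bar J}{\cal F}_I\bar{\cal F}_{\bar J}-3|\hat w|^2\right),\qquad
{\cal F}_a=M_{ab}\xi^b+\partial_aw+K_aw,\quad
{\cal F}_X=\hat w'+K_X\hat w ,
\]
with $K$, $w$ and their derivatives evaluated at $\varphi=0$.

This is a quadratic function of $\xi$ with positive Hessian. Since $M$ is
invertible, minimizing over $\xi$ is the same as minimizing over ${\cal F}_a$,
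which replaces the first term by $|{\cal F}_X|^2/K_{X\bar X}$. By the implicit
function theorem the minimum in $\xi$ persists for small $\eta$ and $\delta$,
uniformly for $x$ in any fixed disc. Its value is independent of $x$ at
$\delta=0$, so it can be written as $V_0(\eta)+\delta\,V_1(x,\eta,\delta)$ with
$V_1$ smooth. Expanding the $\eta=0$ result to first order in $\delta$ gives
\[
V_0(0)=v(0),\qquad
V_1(x,0,0)=v_X(0)\,x+v_{\bar X}(0)\,\bar x+4|F_0|^2|x|^2 .
\]
The last function has a non-degenerate minimum, which persists by a second use
of the implicit function theorem. The full Hessian is positive because its $\xi$
block and the Hessian of the reduced function are both positive. This proves
\eqref{X0}.

For $\eta\ll\Lambda$ the moduli keep their supersymmetric masses at leading
order, while $F=\eta|F_0|$ and $m_X=2F/\Lambda$. The choice $k=|X|^2$,
$\hat w=1+\sqrt3X$ reproduces Kitano's value of $X_0$.

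The messengers enter quadratically, so $f=\tilde f=0$ is stationary. To leading
order their squared masses are $\lambda^2|X_0|^2\pm\lambda F$, where $\lambda$
is the physical coupling. A ${\bf5}+\bar{\bf5}$ pair also adds the one-loop term
$\ell F^2\ln|X|^2$, with $\ell=5\lambda^2/16\pi^2$, to the tree level potential
$4F^2|X-X_0|^2/\Lambda^2$. This moves the minimum to
$\frac12X_0\big(1+\sqrt{1-\ell\Lambda^2/|X_0|^2}\big)$. As in the original model
\cite{Kitano}, the vacuum is therefore unaffected when
\begin{equation}
\frac{F}{\lambda|X_0|^2}\ll1,\qquad \frac{\ell\Lambda^2}{|X_0|^2}\ll1 .
\label{mess}
\end{equation}

Let us apply this to \eqref{WR}, with the $X$ terms in $K$ as in \eqref{kitano}.
We put a pure $SU(3)$ theory on the invariant cycle $T_1+T_2+T_3$, with a
prefactor of the form found in \cite{Baumann},
\begin{equation}
\eta\,w=(1+3bX)^{1/3}\,e^{-2\pi(T_1+T_2+T_3)/3},\qquad\eta=e^{-2\pi\tau}.
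\end{equation}
The real parameter $b$ locates this stack. The three branches of the condensate
differ by powers of $\omega$ and are permuted by $g$, so the R-symmetry is
broken spontaneously. For simplicity we take $P$ independent of $X$. Then
$\hat w=1+bX-b^2X^2+\dots$ and $F_0=(2\tau)^{-3/2}b$, and
\[
(2\tau)^3v=b^2-3-2b(1+b^2)(X+\bar X)+\dots
\]
By \eqref{X0} the vacuum energy changes sign near $b=\sqrt3$, so $b$ can be
adjusted to cancel it. At that point, to leading order,
\begin{equation}
m_{3/2}=(2\tau)^{-3/2}e^{-2\pi\tau},\qquad F=\sqrt3\,m_{3/2},\qquad
X_0=\frac{2\Lambda^2}{\sqrt3}.
\end{equation}
The gravitino mass is the last column of the table.

Take $N=9$, $\Lambda=10^{-3}$ and $\lambda=10^{-4}$. The flux masses are
$0.022$ and $0.065$, and the Kaluza--Klein scale, estimated as $1/\tau$
following \cite{dAL}, is $0.16$. The scales are ordered as required,
\[
\Lambda<m_T<m_{S,U}<M_{KK}.
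\]
The two ratios in \eqref{mess} are $9\times10^{-4}$ and $2\times10^{-4}$. We
find
\begin{equation}
m_{3/2}\simeq0.16\ {\rm GeV},\qquad
\frac{F}{X_0}\simeq2.4\times10^5\ {\rm GeV},\qquad
\frac{m_T}{m_{3/2}}\simeq5\times10^{16}.
\end{equation}
For $\alpha/4\pi\sim10^{-2}$ the soft masses are about 2 TeV, four orders of
magnitude above the gravity mediated terms.

The choices $N=10$ and $11$ give $m_{3/2}\simeq10$ keV and $0.2$ eV, with moduli
almost as heavy. These cases need a different messenger sector, because
\eqref{mess} cannot then be met with $F/X_0\gtrsim10^5$ GeV. That restriction
comes from \eqref{kitano} and does not involve the moduli.

\section{Conclusions}

The difficulty found in \cite{dAL} persists for any number of moduli and
condensates, apart from one exception. Without an unbroken R-symmetry, heavy
moduli and a light gravitino require a tuning of order $m_{3/2}^2/m_T^2$. An
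R-symmetry that is traceless on the K\"ahler moduli can remove this tuning. It
also protects the Polonyi field from the large condensates, so that a D7 brane
condensate can set the scale of supersymmetry breaking. The model of sections 5
and 6 meets the decoupling criterion of \cite{dAL} with gauge group
$[SU(9)\times SU(8)\times SU(7)]^3\times SU(3)$ and no hierarchy among the
prefactors.

These are results about local minima of the effective supergravity. We have
taken $\Lambda$ and $\lambda$ as inputs, and we have not imposed tadpole
cancellation or included twisted moduli and charged matter at brane
intersections. The toroidal example has $g_s=2/\sqrt3$, so corrections to $K$
will change its numerical masses, though not the holomorphic conditions that
give its Minkowski vacuum. Fluxes that preserve an R-symmetry are rare
\cite{DSun}, and we make no claim that such vacua dominate the landscape. A
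search for compact examples can begin from \eqref{trace}, which depends only on
the action of the symmetry on cohomology.

\end{document}
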